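\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Nash}[1]{\ensuremath{(\mathrm{N}_{#1})}}

\begin{document}

\title[A short proof of ultracontractivity]{A short proof of ultracontractivity for nonlinear, nonlocal semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^q$--$L^\infty$ H\"older estimate of Chill and Warma for semigroups generated by operators of fractional $p$-Laplace type with Dirichlet conditions. The difference of two solutions is truncated at a level which rises linearly in time, and one scalar differential inequality shows that the truncation vanishes at a prescribed time. The argument treats all $q\in[1,\infty[$ at once. It needs no logarithmic Sobolev inequality, no iteration and no interpolation of operators. The only functional inequality it uses is of Nash type, and we show that this inequality is also necessary for the estimate.
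\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the smoothing effect of the nonlocal Dirichlet problem
\begin{equation}\label{eq.problem}
\begin{cases}
\displaystyle \partial_t u(t,x)+P.V.\int_{\bS(x)}k(x,y)\,\varphi(u(t,x)-u(t,y))\ud y=0 & \text{in } ]0,\infty[\times\Omega,\\
u=0 & \text{in } ]0,\infty[\times\big((\hat\Omega\setminus\Omega)\cup\partial\hat\Omega\big),\\
u(0,\cdot)=u_0 & \text{in }\Omega.
\end{cases}
\end{equation}
The sets $\Omega\subseteq\hat\Omega\subseteq\R^N$ are open, $\Omega$ is bounded, $\varphi(s)=|s|^{p-2}s$ with $p\ge2$, and $k(x,y)$ is comparable to $|x-y|^{-N-\theta p}$ with $\theta\in\,]0,1[$. A symmetric set $\bS\subseteq\hat\Omega\times\hat\Omega$, with sections $\bS(x)=\{y:(x,y)\in\bS\}$, records which points interact.

Chill \& Warma \cite{CW} treat \eqref{eq.problem} within a general theory of nonlocal gradient systems. Their main quantitative result, \cite[Theorem 8.1]{CW}, is the estimate
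\begin{equation}\label{eq.main}
\|S(t)u_0-S(t)v_0\|_\infty\le C\,\frac{|\Omega|^\alpha}{t^\beta}\,\|u_0-v_0\|_q^\gamma\qquad(t>0,\ 1\le q<\infty)
\end{equation}
for the associated semigroup $S$, with the exponents recalled in \eqref{eq.exponents} below. It is this theorem that we prove again.

Several routes to such estimates are known. The proof in \cite{CW} follows the method of Cipriani \& Grillo \cite{CG}. In seven lemmas it passes from logarithmic Sobolev inequalities to a differential inequality for an $L^{r(t)}$-norm, which is then integrated up to $r=\infty$. V\'eron \cite{Ve} uses a family of Sobolev inequalities and an iteration of Moser type. Porzio \cite{Po} starts from integral inequalities for truncations, in the tradition of the De Giorgi--Stampacchia iteration. Coulhon \& Hauer \cite{CH}, whose theory includes the fractional $p$-Laplace operator, need only one Gagliardo--Nirenberg inequality. They derive an $L^q$--$L^r$ bound from it, reach $r=\infty$ through a nonlinear interpolation theorem and an extrapolation, and extrapolate once more to reach small $q$. The works \cite{Po} and \cite{CH} are the closest to ours. Two well-known shortcuts do not apply here. The duality argument of Nash \cite{Na} is linear, and evaluating the operator at a maximum point, as in Constantin \& Vicol \cite{CV}, requires pointwise information on $\bS(x)$ which is not assumed in \cite{CW}.

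Our proof rests on one observation. Let $w$ be the difference of two solutions, and test the equation with
\[
z(t)=\Big(\frac{w(t)}{\ell}-1-\frac tT\Big)^+ .
\]
Because the level rises, the dissipation of $\|z\|_2^2$ contains $\|z\|_1$ besides the energy of $z$. These are exactly the two quantities which bound $\|z\|_2$ in a Nash inequality. Together with the decay of the mass above the level $\ell$, this gives a differential inequality for $\|z\|_2^2$ which is superlinear for large values and sublinear for small values. Its solutions vanish after a time which does not depend on the initial value. For the right $\ell$ this time is $T$, and so $w(T)\le2\ell$. No powers of $w$ are used as test functions, and the initial values need not be approximated by bounded ones.

The separate ingredients have precedents. The superlinear half of the inequality is the $L^1$--$L^2$ argument of Nash \cite{Na}. Extinction caused by an $L^1$ absorption term is a standard energy method; see Antontsev, D\'iaz \& Shmarev \cite{ADS} and, for a version based on Nash's inequality, Carles \& Gallo \cite{CaGa}. The scalar inequality is the fixed-time stability criterion of Polyakov \cite{Pol}. Time-dependent levels occur inside a De Giorgi iteration in Kassmann \& Weidner \cite{KW}, and Tilli \cite{Ti} replaces the elliptic De Giorgi iteration by a differential inequality. We know of no earlier proof of an $L^q$--$L^\infty$ estimate which combines them in the above way.

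Section \ref{sec.setting} fixes the setting. Section \ref{sec.ultra} contains the theorem and its proof. The statement printed in \cite{CW} needs some qualifications in order to be true, concerning the set $\bS$ and the constant $C$; they are listed in Remark \ref{rem.statement}. In Section \ref{sec.nash} we verify the Nash inequality for the usual sets $\bS$ and show that it is necessary, so that the proof applies whenever \eqref{eq.main} holds at all. Section \ref{sec.examples} gives the examples which force the qualifications, and a comment on Neumann conditions.

\section{The energy and its semigroup}\label{sec.setting}

We work in the setting of \cite[Section 8.1]{CW}, with $\Omega$, $\hat\Omega$, $p$, $\theta$ and $\bS$ as above. The set $\hat\Omega$ has Lipschitz boundary, $\bS$ is measurable, and the symmetric, measurable kernel $k$ satisfies
\[
C_1|x-y|^{-N-\theta p}\le k(x,y)\le C_2|x-y|^{-N-\theta p}
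\]
with $C_1,C_2>0$. Functions on $\Omega$ are extended by $0$ to $\hat\Omega$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and
\[
Df(x,y):=f(x)-f(y),\qquad [f]^p:=\iint_{\bS}k\,|Df|^p\ud y\ud x .
\]
A \emph{normal contraction} is a nondecreasing, $1$-Lipschitz function $g:\R\to\R$ with $g(0)=0$.

Let $V$ be the Dirichlet space $\mathring W^{\theta,\bS}_{p,2}(\hat\Omega,\Omega)$ of \cite{CW}. It consists of the $f\in L^2(\Omega)$ with $[f]<\infty$ whose quasi-continuous representative vanishes $\mathcal H_{N-1}$-almost everywhere on $\partial\hat\Omega$. The precise boundary condition does not matter. In what follows, $V$ may be any linear subspace of $\{f\in L^2(\Omega):[f]<\infty\}$ such that
\begin{itemize}
\item[(V1)] $V$ is dense in $L^2(\Omega)$ and complete for the norm $\|f\|_2+[f]$, and
\item[(V2)] $g(f)\in V$ for every $f\in V$ and every normal contraction $g$.
\end{itemize}
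Property (V1) belongs to the setting of \cite{CW} and serves only to define the semigroup. Property (V2) holds for the Dirichlet space because $|Dg(f)|\le|Df|$, and because composition with $g$ preserves zeros and quasi-continuity.

Put $\E(f):=\frac1{2p}[f]^p$ for $f\in V$, and $\E:=\infty$ on $L^2(\Omega)\setminus V$. The map $f\mapsto(f,Df)$ identifies $V$ with a closed subspace of $L^2(\Omega)\times L^p(\bS,k\ud y\ud x)$. Hence $V$ is reflexive, and the convex function $\E$ is lower semicontinuous on $L^2(\Omega)$. Since restriction to $\Omega$ is injective on $V$, the $j$-subgradient of \cite{CW} is the ordinary subgradient $\partial\E$.

We quote one classical result, from Brezis \cite[Th\'eor\`emes 3.1, 3.2 and 3.6]{Br}. If $\E$ is a densely defined, lower semicontinuous, convex function on a Hilbert space $H$, then $-\partial\E$ generates a semigroup $S$ of contractions on $H$. Every orbit $u=S(\cdot)u_0$ is continuous on $[0,\infty[$ and locally Lipschitz on $]0,\infty[$, one has $-\dot u(t)\in\partial\E(u(t))$ for almost every $t$, and $\E(u(t))\le\E(u_0)$ for every $t$.

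In our case $S$ is the semigroup called $S^{D,\nu}$ in \cite{CW}. Differentiating $\tau\mapsto\E(u(t)+\tau f)$ at $\tau=0$, we find that for almost every $t>0$ one has $u(t)\in V$ and
\begin{equation}\label{eq.weak}
\int_\Omega\dot u(t)f\ud x=-\frac12\iint_{\bS}k\,\varphi(Du(t))\,Df\ud y\ud x\qquad\text{for all }f\in V .
\end{equation}

\section{Ultracontractivity by a rising level}\label{sec.ultra}

For $q\in[1,\infty[$ and $d:=\max\{\frac N{\theta p},\frac{\theta p}N\}$, the exponents of \cite[Theorem 8.1]{CW} are
\begin{equation}\label{eq.exponents}
\gamma=\Big(\frac q{q+p-2}\Big)^{d},\qquad\beta=\frac{1-\gamma}{p-2},\qquad\alpha=\frac{|N-\theta p|}N\,(1-\gamma).
\end{equation}
For $p=2$ one takes the limiting value $\beta=d/q$. The proof in \cite{CW} starts from the Sobolev inequality
\begin{equation}\label{eq.sobolev}
\|f\|_{p_\theta}^p\le A\,[f]^p\quad(f\in V),\qquad
p_\theta:=\begin{cases}\frac{Np}{N-\theta p}&\text{if }\theta p<N,\\ \infty&\text{if }\theta p>N.\end{cases}
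\end{equation}
It is written there for $f\in V\cap L^p(\Omega)$, which is equivalent by truncation. In the borderline case $\theta p=N$ we use the inequality
\begin{equation}\label{eq.critical}
\|f\|_2^{2p}\le A\,[f]^p\,\|f\|_1^p\qquad(f\in V).
\end{equation}

\begin{theorem}\label{thm.main}
Let $p\in[2,\infty[$ and $q\in[1,\infty[$. Assume \eqref{eq.sobolev} if $\theta p\ne N$, and \eqref{eq.critical} if $\theta p=N$. Then \eqref{eq.main} holds with the exponents \eqref{eq.exponents}, for all $t>0$ and all $u_0,v_0\in L^2(\Omega)\cap L^q(\Omega)$. The constant is given by
\begin{equation}\label{eq.constant}
C\,|\Omega|^\alpha=c(N,p,q,\theta)\,A^\beta\,|\Omega|^{\kappa_0\beta-\gamma/q},\qquad\kappa_0:=\min\Big\{1,\frac{\theta p}N\Big\}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem.statement}
The wording differs from that of \cite[Theorem 8.1]{CW} in three points, each of which is forced.
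\begin{enumerate}
\item In \cite{CW} the inequality \eqref{eq.sobolev} is used without proof for every $\bS$ satisfying a connectivity condition called thickness. It has to be read as a hypothesis, since thickness alone does not imply \eqref{eq.main} (Example \ref{ex.thick}).
\item If $\theta p=N$, then \cite{CW} uses \eqref{eq.sobolev} with every finite exponent $p_\theta$. This implies \eqref{eq.critical} for all the sets $\bS$ named in \cite{CW} (Lemma \ref{lem.average}). For arbitrary $\bS$ it does not imply \eqref{eq.main} (Example \ref{ex.critical}), whereas \eqref{eq.critical} is equivalent to \eqref{eq.main} (Theorem \ref{thm.converse}).
\item In \cite{CW} the constant is denoted by $C(N,p,q,\theta)$, although in the proof it inherits the dependence of the Sobolev constant on $\Omega$. With the above $\alpha$ it cannot in general be independent of $\Omega$ (Example \ref{ex.scaling}).
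\end{enumerate}
\end{remark}

The proof takes two lemmas. In both of them $u=S(\cdot)u_0$, $v=S(\cdot)v_0$, $w=u-v$ and $w_0=u_0-v_0$. We use the chain rule $\frac{\mathrm d}{\mathrm dt}\int_\Omega G(h)=\int_\Omega G'(h)\dot h$ for locally Lipschitz curves $h$ in $L^2(\Omega)$. It is valid if $G'$ is Lipschitz, because $f\mapsto\int_\Omega G(f)$ is then of class $C^1$ on $L^2(\Omega)$. The first lemma is the usual energy inequality.

\begin{lemma}\label{lem.energy}
For almost every $t>0$ one has $w(t)\in V$ and, for all normal contractions $g$,
\begin{equation}\label{eq.energy}
\int_\Omega\dot w(t)\,g(w(t))\ud x\le-2^{1-p}\,[g(w(t))]^p .
\end{equation}
Moreover,
\begin{equation}\label{eq.mass}
\|(w(t)-\ell)^+\|_1\le\|(w_0-\ell)^+\|_1\qquad(t\ge0,\ \ell\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Among intervals of a given length, the one centred at $0$ minimizes the integral of $\varphi'(s)=(p-1)|s|^{p-2}$. Hence $\varphi(\xi)-\varphi(\eta)\ge2^{2-p}(\xi-\eta)^{p-1}$ for $\xi\ge\eta$. As $Dg(w)$ lies between $0$ and $Dw=Du-Dv$, it follows that
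\[
\big(\varphi(Du)-\varphi(Dv)\big)\,Dg(w)\ge2^{2-p}\,|Dg(w)|^p .
\]
Subtracting the equations \eqref{eq.weak} for $u$ and $v$, with $f=g(w(t))$, gives \eqref{eq.energy}.

Now take $g(s)=\min\{(s-\ell)^+,\varepsilon\}$ and $G_\varepsilon(s)=\varepsilon^{-1}\int_0^sg$. By \eqref{eq.energy}, the function $t\mapsto\int_\Omega G_\varepsilon(w(t))$ is nonincreasing. Since $G_\varepsilon(s)\to(s-\ell)^+$ uniformly as $\varepsilon\to0+$, we obtain \eqref{eq.mass}.
\end{proof}

For $\kappa>0$ we say that the \emph{Nash inequality} \Nash{\kappa} holds with constant $A$ if
\begin{equation}\tag*{\Nash{\kappa}}
\|f\|_2^{2(p-1+\kappa)}\le A\,[f]^p\,\|f\|_1^{p-2+2\kappa}\qquad(f\in V).
\end{equation}

\begin{lemma}[\bf Rising level]\label{lem.level}
If \Nash{\kappa} holds with constant $A$, then for all $q\in[1,\infty[$, $u_0,v_0\in L^2(\Omega)\cap L^q(\Omega)$ and $T>0$,
\begin{equation}\label{eq.level}
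\|w(T)\|_\infty^{p-2+\kappa q}\le c(p,q,\kappa)\,\frac AT\,\|w_0\|_q^{\kappa q}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $w_0\ne0$. Put $a:=p-1+\kappa$ and $b:=a+\kappa$, so that $1<a<b$. For a level $\ell>0$ to be chosen, let
\[
m:=\frac{\|w_0\|_q^q}{\ell^q},\qquad z(t):=\Big(\frac{w(t)}\ell-1-\frac tT\Big)^+,\qquad X:=\frac{\|z\|_1}m,\qquad Y:=\frac{\|z\|_2^2}m .
\]
From \eqref{eq.mass} and $(s-1)^+\le|s|^q$ we get $X\le1$. The chain rule and \eqref{eq.energy}, applied at time $t$ with $g(s)=(s-\ell-\ell t/T)^+$, give for almost every $t$
\begin{equation}\label{eq.dissipation}
R:=-TY'=\frac2m\int_\Omega z\,\Big(1-\frac T\ell\,\dot w\Big)\ud x\ \ge\ 2X+2^{2-p}\,T\ell^{p-2}\,\frac{[z]^p}m .
\end{equation}
In particular, $X\le\min\{1,R\}$. For $f=z(t)$ the Nash inequality reads $Y^a\le Am^\kappa\,\frac{[z]^p}m\,X^{b-1}$. Hence, by \eqref{eq.dissipation},
\[
(\lambda Y)^a\le R\,X^{b-1}\le\min\{R,R^b\},\qquad\text{where}\quad
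\lambda^a:=\frac{2^{2-p}\,T\ell^{p-2}}{Am^\kappa}=\frac{2^{2-p}\,T\,\ell^{p-2+\kappa q}}{A\,\|w_0\|_q^{\kappa q}} .
\]
In other words, the locally Lipschitz function $y:=\lambda Y$ satisfies
\[
-y'\ge\frac\lambda T\,\max\{y^a,y^{a/b}\}\qquad\text{almost everywhere on } ]0,T].
\]
If $y(T)>0$, then $y>0$ on $]0,T]$, and separation of variables yields
\[
\lambda\le\int_{y(T)}^\infty\frac{\mathrm ds}{\max\{s^a,s^{a/b}\}}<\int_0^1\frac{\mathrm ds}{s^{a/b}}+\int_1^\infty\frac{\mathrm ds}{s^a}=\frac b\kappa+\frac1{a-1}=:I .
\]
Choose $\ell$ such that $\lambda=I$, that is, $\ell^{p-2+\kappa q}=2^{p-2}I^aA\,T^{-1}\|w_0\|_q^{\kappa q}$. Then $y(T)=0$, which means that $w(T)\le2\ell$. Exchanging $u$ and $v$ gives $\|w(T)\|_\infty\le2\ell$, and this is \eqref{eq.level}.
\end{proof}

It only remains to match the exponents.

\begin{proof}[\bf Proof of Theorem \ref{thm.main}]
The inequality \Nash{\kappa_0} holds with constant $A$. If $\theta p=N$, it is \eqref{eq.critical}. Otherwise $p/p_\theta=1-\kappa_0$, and it follows from \eqref{eq.sobolev} and H\"older's inequality
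\[
\|f\|_2^{2(p-1+\kappa_0)}\le\|f\|_{p_\theta}^p\,\|f\|_1^{p-2+2\kappa_0}.
\]
Since $\|f\|_1^2\le|\Omega|\,\|f\|_2^2$, we obtain \Nash{\kappa} with constant $A|\Omega|^{\kappa_0-\kappa}$ for every $\kappa\in\,]0,\kappa_0]$.

Take $\kappa:=\gamma/(q\beta)$. If $p=2$, then $1/\kappa=d$. If $p>2$ and $h:=(p-2)/q$, then Bernoulli's inequality gives
\[
\frac1\kappa=\frac{(1+h)^d-1}h\ge d .
\]
In both cases $\kappa\le1/d\le\kappa_0$. Finally, $(p-2)\beta+\gamma=1$ means that $p-2+\kappa q=1/\beta$. Thus Lemma \ref{lem.level} gives
\[
\|w(t)\|_\infty\le c(N,p,q,\theta)\,\Big(\frac{A\,|\Omega|^{\kappa_0-\kappa}}t\Big)^\beta\,\|w_0\|_q^\gamma ,
\]
which is \eqref{eq.main} with the constant \eqref{eq.constant}.
\end{proof}

\section{Validity and necessity of the Nash inequality}\label{sec.nash}

For concrete sets $\bS$ the Nash inequality can be checked directly, with no distinction between the cases $\theta p<N$, $\theta p=N$ and $\theta p>N$. We use the classical comparison of a function with its averages; see Bakry, Coulhon, Ledoux \& Saloff-Coste \cite{BCLS}.

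\begin{lemma}\label{lem.average}
Assume that there are $c_0>0$ and $\rho\in\,]0,\infty]$ such that
\begin{equation}\label{eq.density}
|\bS(x)\cap B(x,r)|\ge c_0r^N\qquad(x\in\Omega,\ 0<r<\rho).
\end{equation}
If $\rho<\infty$, assume also that $\|f\|_p\le P\,[f]$ for all $f\in V$. Then \Nash{\theta p/N} holds. In particular, \eqref{eq.critical} holds if $\theta p=N$.
\end{lemma}

\begin{proof}
Let $0\ne f\in V$, $X:=\|f\|_1$ and $Y:=\|f\|_2^2$, and define $r$ by $c_0r^N=2X^2/Y$. If $r<\rho$, let $f_r(x)$ be the mean of $f$ over $\bS(x)\cap B(x,r)$. Otherwise let $f_r:=0$. In both cases
\[
\|f_r\|_\infty\le\frac Y{2X}\qquad\text{and}\qquad\|f-f_r\|_p\le Mr^\theta[f].
\]
Here $M=(c_0C_1)^{-1/p}$ in the first case, by Jensen's inequality, and $M=P\rho^{-\theta}$ in the second. Since $\|f\|_{p/(p-1)}\le X^{1-2/p}Y^{1/p}$ by H\"older's inequality,
\[
Y=\int_\Omega ff_r\ud x+\int_\Omega f\,(f-f_r)\ud x\le\frac Y2+X^{1-2/p}Y^{1/p}Mr^\theta[f].
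\]
Hence $Y^{p-1}\le(2M)^pX^{p-2}r^{\theta p}[f]^p$. Inserting the value of $r$ gives the claim.
\end{proof}

The sets $\bS$ named in \cite{CW} for this problem are
\[
\hat\Omega\times\hat\Omega,\qquad(\hat\Omega\times\Omega)\cup(\Omega\times\hat\Omega)\qquad\text{and}\qquad\{(x,y)\in\hat\Omega\times\hat\Omega:|x-y|\le1\}.
\]
All three satisfy \eqref{eq.density}, because $\Omega$ is bounded and $\hat\Omega$ has Lipschitz boundary. The inequality $\|f\|_p\le P[f]$ is contained in the Sobolev inequality used in \cite{CW}. If $\hat\Omega=\R^N$, then the first two sets allow $\rho=\infty$. In that case the proof of Theorem \ref{thm.main} gives \eqref{eq.main} without any Sobolev inequality.

The next result shows that the hypothesis of Lemma \ref{lem.level} cannot be weakened. Its proof adapts two known arguments: the extrapolation to $L^1$ (see \cite{CH}) and the converse to Nash's theorem due to Carlen, Kusuoka \& Stroock \cite{CKS}.

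\begin{theorem}\label{thm.converse}
Let $q\in[1,\infty[$ and $\kappa:=\gamma/(q\beta)$. Then \eqref{eq.main} holds with some constant $C$ if and only if \Nash{\kappa} holds with some constant $A$. If $\theta p=N$, then $\kappa=1$, so that \eqref{eq.main} is equivalent to \eqref{eq.critical}.
\end{theorem}

\begin{proof}
One implication is Lemma \ref{lem.level}. Assume \eqref{eq.main}. As $S(t)0=0$, there is a constant $B$ such that
\begin{equation}\label{eq.assume}
\|S(t)f\|_\infty^{p-2+\kappa q}\le Bt^{-1}\|f\|_q^{\kappa q}\qquad(t>0,\ f\in L^\infty(\Omega)).
\end{equation}
By truncation, it suffices to prove \Nash{\kappa} for bounded $f\in V\setminus\{0\}$. Let $u:=S(\cdot)f$, $X:=\|f\|_1$ and $Y:=\|f\|_2^2$. Applying \eqref{eq.mass} to $w=\pm u$ gives $\|u(t)\|_1\le X$ and $\|u(t)\|_\infty\le\|f\|_\infty$.

Put $\sigma:=p-2+\kappa$, $\delta:=\kappa(q-1)/\sigma$ and $H(t):=t\,\|u(t)\|_\infty^\sigma$. We apply \eqref{eq.assume} on $[t/2,t]$ and use $\|u\|_q^q\le X\|u\|_\infty^{q-1}$. The result is
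\[
H(t)^{1+\delta}\le B'X^\kappa H(t/2)^\delta,\qquad B':=2^{1+\delta}B .
\]
Since $H$ is bounded on bounded intervals, taking suprema over $]0,T]$ for arbitrary $T$ gives $H\le B'X^\kappa$.

By \eqref{eq.weak}, H\"older's inequality and $[u(t)]\le[f]$, one has $-\frac{\mathrm d}{\mathrm dt}\int_\Omega uf\le\frac12[f]^p$. Therefore
\[
Y\le X\,\|u(t)\|_\infty+\frac t2\,[f]^p .
\]
For $t:=B'X^\kappa(2X/Y)^\sigma$ the first term on the right is at most $Y/2$. Thus $Y^{1+\sigma}\le2^\sigma B'\,[f]^pX^{\sigma+\kappa}$, which is \Nash{\kappa}.
\end{proof}

\section{Examples and remarks}\label{sec.examples}

The following examples justify Remark \ref{rem.statement}. In all of them $\hat\Omega=\R^N$, $\Omega$ is a ball centred at $0$, and $k(x,y)=|x-y|^{-N-\theta p}$. The set $\bS$ always contains $\{|x-y|>1\}$. It therefore satisfies the thickness condition of \cite{CW}: one step leads from $\Omega$ to the exterior of a large ball, and a second step leads from there to any bounded set. We fix $0\ne\psi\in C_c^\infty(\Omega)$ and put $\psi_j(x):=\psi(2^jx)$.

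\begin{example}[\bf Thickness is not enough]\label{ex.thick}
Let $\bS=\{|x-y|>1\}$. Then $[f]\le C\|f\|_p$. For $f=\psi_j$, the left hand side of \Nash{\kappa} is a positive multiple of $2^{-jN(p-1+\kappa)}$, while the right hand side is $O(2^{-jN(p-1+2\kappa)})$. So \Nash{\kappa} fails for every $\kappa>0$. By Theorem \ref{thm.converse}, the estimate \eqref{eq.main} fails too.
\end{example}

\begin{example}[\bf The borderline case]\label{ex.critical}
Let $\theta p=N$ and $E_n:=\{h:2^{-n}<|h|<(1+\frac1n)2^{-n}\}$ for $n\ge1$, so that $|E_n|$ is comparable to $2^{-nN}/n$. Let $\bS$ consist of the pairs with $|x-y|>1$ or $x-y\in\bigcup_nE_n$. In this example the norms are taken over $\R^N$.

We first show that $\|f\|_s\le C_s[f]$ on $V$ for every $s\in[p,\infty[$. The pairs at large distance give $\|f\|_p\le C[f]$. With $\mu_n:=1_{E_n}/|E_n|$, Jensen's inequality gives $\|f-\mu_n*f\|_p^p\le Cn2^{-nN}[f]^p$. Young's inequality and the identity
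\[
\mu_{n+1}*f-\mu_n*f=\mu_{n+1}*(f-\mu_n*f)-\mu_n*(f-\mu_{n+1}*f)
\]
then yield $\|\mu_{n+1}*f-\mu_n*f\|_s\le Cn^{2/p}2^{-nN/s}[f]$. These bounds are summable, $\|\mu_1*f\|_s\le C\|f\|_p$, and $\mu_n*f\to f$ in $L^p$. This proves the Sobolev inequality with every finite exponent.

On the other hand, $\|\psi_j(\cdot+h)-\psi_j\|_p^p\le C2^{-jN}\min\{1,2^j|h|\}^p$. Since $p>N$,
\[
[\psi_j]^p\le C2^{-jN}+C\sum_{n\ge1}\frac1n\,2^{(n-j)N}\min\{1,2^{(j-n)p}\}\longrightarrow0\qquad(j\to\infty),
\]
whereas $\|\psi_j\|_2^2/\|\psi_j\|_1$ does not depend on $j$. Hence \eqref{eq.critical} fails, and by Theorem \ref{thm.converse} so does \eqref{eq.main}.
\end{example}

\begin{example}[\bf Dependence on the domain]\label{ex.scaling}
Let $\bS=\R^N\times\R^N$. If $u$ is a solution on $\Omega$, then $u(r^{-\theta p}t,x/r)$ is a solution on $r\Omega$. Therefore \eqref{eq.main} can hold with the same $C$ for all balls only if
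\[
\alpha=\frac{\theta p}N\,\beta-\frac\gamma q .
\]
For $N=p=3$, $\theta=\frac12$ and $q=1$, the left hand side is $\frac38$ and the right hand side is $\frac18$. When $\theta p\le N$, the right hand side is exactly the exponent of $|\Omega|$ in \eqref{eq.constant}.
\end{example}

\begin{remark}[\bf Neumann exterior conditions]
The proof of Lemma \ref{lem.level} works for every $\ell$ with $\lambda\ge I$. It applies \Nash{\kappa} only to the functions $z(t)$, and \eqref{eq.mass} at the level $\ell/2$ shows that $|\{x\in\Omega:z(t,x)\ne0\}|\le2^qm$. Suppose that \Nash{\kappa}, with $\kappa=\gamma/(q\beta)$, is known only for functions $f$ with $|\{x\in\Omega:f(x)\ne0\}|\le m_0$. Enlarging $\ell$ until $2^qm\le m_0$, we obtain
\begin{equation}\label{eq.neumann}
\|w(t)\|_\infty\le C\max\big\{t^{-\beta}\|w_0\|_q^\gamma,\ \|w_0\|_q\big\}.
\end{equation}
This applies to the Neumann semigroup of \cite[Section 8.2]{CW} when $\theta p\ne N$. Indeed, \eqref{eq.weak} holds there with $u(t)$ replaced by its elliptic extension. In the Sobolev inequality $\|f\|_{p_\theta}^p\le A([f]^p+\|f\|_p^p)$ used there, the last term is absorbed by H\"older's inequality if $m_0^{\kappa_0}=1/(2A)$.

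For $p=2$, the bound \eqref{eq.neumann} implies the bound $C e^{t}t^{-\beta}\|w_0\|_q^\gamma$ of \cite[Theorem 8.14]{CW}. For $p>2$ no bound of the latter form can hold, because $\gamma<1$ and arbitrarily large constants are equilibria. The second term in \eqref{eq.neumann} is the required correction.
\end{remark}

\end{document}
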